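\documentclass{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Ropt}{R_{\mathrm{opt}}}
\newcommand{\Rreg}{R_{\mathrm{reg}}}
\begin{document}

\title{A Stochastic Choice Approach to Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal rate of every (groupcast) index coding instance with four decoders, for any number of source bits and arbitrary demands and side information. The rate is given by an explicit formula and is attained by a linear code. Previously the general solution was known for three decoders. We prove an upper and a lower bound in terms of regular stochastic choice rules on the set of decoders. The bounds also coincide for several classes with arbitrarily many decoders, including all instances whose interference graph is chordal bipartite. For every number of decoders, the optimal rate is a maximum over some fixed set of regular rules. This set contains all regular rules if and only if there are at most four decoders.
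\end{abstract}

\section{Introduction}

In \emph{index coding} \cite{birk}, an encoder broadcasts one message about a collection of independent uniform bits to $m$ decoders. Each decoder knows some of the bits and wants some of the others. We study the groupcast version, in which a decoder may want many bits and a bit may be wanted by many decoders. The encoder may code over many realizations of the source, and the goal is to find the smallest possible rate $\Ropt$.

Exact solutions are known under three kinds of restriction. The first limits the size of the instance. Unal and Wagner \cite{unal} solved all instances with three decoders, and Yao and Jafar \cite{yao} solved the three-decoder problem in which the demands and side information are linear functions of the source. Arbabjolfaei \emph{et al.} \cite{arbab} and Ong \cite{ong} handle five decoders, but each decoder wants a single message that no other decoder wants. To our knowledge, the general problem with four decoders has remained open.

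The second restriction limits the number of decoders that lack a bit. Unal and Wagner deduce their three-decoder result from a theorem of this kind \cite[Theorem 3]{unal}, which gives $\Ropt$ when every bit is missing either at all of the decoders or at no more than two. The third restriction imposes graph structure. Examples are the planar unicast instances of Yu and Neely \cite{yu}, the alignment graphs without cycles or without forks of Jafar \cite{jafar}, and the chordal bipartite topologies of Yi \emph{et al.} \cite{yi}.

Our approach borrows a notion from choice theory \cite{block}. A \emph{choice rule} $p$ picks a random decoder from each nonempty set $A$ of decoders, choosing $k$ with probability $p(k|A)$. It is \emph{regular} if this probability never increases when $A$ is enlarged. Call the set $A_s$ of decoders that want or know a bit $s$ the \emph{audience} of $s$, and put
\begin{equation}\label{eq:Rp}
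R(p)=\sum_{s}\ \sum_{k\text{ wants }s}p(k|A_s),\qquad \Rreg=\max_{p\text{ regular}}R(p).
\end{equation}
If we maximize only over the rules that pick the first decoder in a fixed order, we obtain the DSM+ lower bound of \cite{unal}, which is the expanding sequence bound of Blasiak \emph{et al.} \cite{blasiak}. We show that the maximum over all regular rules is achievable for every $m$. We also prove a converse showing that $R(p)$ is a lower bound for many regular rules that do not come from orders.

Together these give $\Ropt=\Rreg$ for a class that contains all four-decoder instances and all instances in \cite[Theorem 3]{unal}. For four decoders we evaluate $\Rreg$ as a maximum of 28 explicit terms. Unlike the three-decoder rate, it need not be an integer: both halves and thirds occur. The class also contains every instance in which the graph joining each bit to the decoders outside its audience is chordal bipartite.

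It is natural to ask whether $\Ropt=\Rreg$ always. We disprove this with five decoders and six bits. What remains true for every $m$ is that $\Ropt$ is the maximum of $R(p)$ over a set of regular rules depending only on $m$. We do not determine this set for $m\ge5$. We also show that allowing a bit to be missing at three decoders, instead of two as in \cite{unal}, already makes the problem as hard as unrestricted index coding.

Section~\ref{sec:def} contains the definitions. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds. Section~\ref{sec:opt} gives the optimality results, including the four-decoder formula, and Section~\ref{sec:more} treats five or more decoders.

\section{Problem Definition}\label{sec:def}

The source $\bS$ is a finite set of independent uniform bits. Decoder $k\in[m]$ knows $\bY_k\subseteq\bS$ and wants $\bff_k\subseteq\bS\setminus\bY_k$. Every bit is wanted by some decoder. For $T\subseteq\bS$, we write $T^n$ for $n$ i.i.d.\ realizations of the bits in $T$. Logarithms are to base two.

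\begin{definition}
A rate $r$ is \emph{achievable} if there are messages $J=J(\bS^n)$, taking at most $2^{nr}$ values, such that every Decoder $k$ recovers $\bff_k^n$ from $(J,\bY_k^n)$ with probability tending to one as $n\to\infty$. The infimum of the achievable rates is $\Ropt$.
\end{definition}

An \emph{$(r,\epsilon)$-code} is a function $J$ of $\bS^n$, for some $n$, that takes at most $2^{n(r+\epsilon)}$ values and satisfies $\sum_kH(\bff_k^n|J,\bY_k^n)\le n\epsilon$. We use the standard fact that $\Ropt\le r$ if and only if an $(r,\epsilon)$-code exists for every $\epsilon>0$. One direction is Fano's inequality. For the other, repeat the code independently and append a Slepian--Wolf bin index for each decoder. The same argument shows that $\Ropt$ is unchanged if only the bit-error probability must vanish.

For a bit $s$, let $W_s$ be the set of decoders that want it and $K_s$ the set that know it, so that $A_s=W_s\cup K_s$. We say that $s$ \emph{interferes} with the decoders outside $A_s$. Write
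\[
E_k=\bff_k\cup\bY_k=\{s:k\in A_s\},\qquad d(k,A)=|\{s\in\bff_k:A_s=A\}|.
\]
Bits are also grouped by audience in the first step of the CAPM scheme of \cite{unal}.

\begin{definition}
A \emph{choice rule} assigns a pmf $p(\cdot|A)$ on $A$ to each nonempty $A\subseteq[m]$. It is \emph{regular} if
\[
p(k|A)\ge p(k|B)\quad\text{whenever }k\in A\subseteq B.
\]
For a permutation $\sigma$ of $[m]$, the \emph{order rule} $p_\sigma$ picks the member of $A$ that appears first in $\sigma(1),\ldots,\sigma(m)$. A \emph{random order rule} is a convex combination of order rules.
\end{definition}

Random order rules are regular. In this notation, \eqref{eq:Rp} reads $R(p)=\sum_A\sum_{k\in A}d(k,A)p(k|A)$.

\begin{definition}
A bit $s\in T$ is \emph{nested in} $T\subseteq\bS$ if the sets $E_j\cap T$, $j\notin A_s$, form a chain under inclusion. Let $\bS'$ be the set of bits known to at least one decoder. The \emph{core} is the set obtained from $\bS'$ by repeatedly deleting a bit that is nested in the current set, until there is none.
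\end{definition}

A nested bit stays nested when other bits are deleted, so the order of deletion does not matter. A bit that interferes with at most one decoder is always nested. Hence every bit in the core satisfies
\begin{equation}\label{eq:coresize}
2\le|A_s|\le m-2.
\end{equation}

\section{Lower Bound for Index Coding}\label{sec:lower}

The DSM+ bound says that $\Ropt\ge R(p)$ when $p$ is a random order rule. The next theorem requires this of $p$ only on the core.

\begin{theorem}\label{thm:lower}
Let $p$ be a regular rule. Suppose that some random order rule $p'$ satisfies $p'(\cdot|A_s)=p(\cdot|A_s)$ for every bit $s$ in the core. Then $\Ropt\ge R(p)$.
\end{theorem}

The idea is to bound the uncertainty about the source that remains given the message. Regularity allows us to account for the nested bits one at a time, and the chain rule handles the core.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
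A \emph{polymatroid} on $T\subseteq\bS$ is a nondecreasing submodular function $h$ on the subsets of $T$ with $h(\emptyset)=0$. We write $h(B|C)=h(B\cup C)-h(C)$. Define
\[
L_{k,t}=\{s\in E_k:p(k|A_s)\le t\},\qquad
\Phi(p,h,T)=\sum_{k=1}^m\int_0^1h(E_k\cap T\,|\,L_{k,t}\cap T)\,dt .
\]
We use two lemmas. In their proofs, all sets of bits are understood to be intersected with $T$.

\begin{lemma}\label{lem:order}
If $p$ is a random order rule, then $\Phi(p,h,T)\ge h(T)$ for every polymatroid $h$ on $T$.
\end{lemma}

\begin{proof}
For $p=p_\sigma$ and $0\le t<1$, the set $L_{\sigma(i),t}$ is contained in $\bigcup_{j<i}E_{\sigma(j)}$. Therefore
\[
\Phi(p_\sigma,h,T)\ge\sum_{i=1}^m h\Big(E_{\sigma(i)}\,\Big|\,\bigcup_{j<i}E_{\sigma(j)}\Big)=h(T).
\]
It remains to see that $\Phi$ is concave in $p$. Its $k$th term equals $h(E_k)-\hat h(x)$, where $x_s=1-p(k|A_s)$ for $s\in E_k$ and $\hat h(x)=\int_0^1h(\{s\in E_k:x_s\ge\tau\})\,d\tau$. The function $\hat h$ is the Lov\'asz extension of $h$, which is convex when $h$ is submodular \cite{lovasz}.
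\end{proof}

\begin{lemma}\label{lem:delete}
Let $p$ be regular, let $h$ be a polymatroid on $T$, and let $s$ be nested in $T$. Then
\[
\Phi(p,h,T)\ge h(s)+\Phi\big(p,h(\cdot|s),T\setminus\{s\}\big).
\]
\end{lemma}

\begin{proof}
The difference between the two values of $\Phi$ is $\sum_k\int_0^1\Delta_k(t)\,dt$, where
\[
\Delta_k(t)=h(E_k|L_{k,t})-h(E_k|L_{k,t}\cup\{s\})=h(s|L_{k,t})-h(s|E_k)\ge0 .
\]
List the decoders outside $A_s$ as $j_1,\ldots,j_q$ so that $E_{j_1}\subseteq\cdots\subseteq E_{j_q}$. For $0\le l\le q$ let $B_l=[m]\setminus\{j_1,\ldots,j_l\}$, so that $B_0=[m]$ and $B_q=A_s$. Put
\[
\eta_0=h(s),\qquad \eta_l=h(s|E_{j_l})\quad(1\le l\le q),\qquad\eta_{q+1}=0 .
\]
The numbers $\delta_l=\eta_l-\eta_{l+1}$, $0\le l\le q$, are nonnegative and sum to $h(s)$.

Fix $k$, and let $b$ be the largest index with $k\in B_b$. If $b=q$ then $s\in E_k$, and otherwise $k=j_{b+1}$. In both cases $h(s|E_k)=\eta_{b+1}$.

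Suppose that $l\le b$ and $t<p(k|B_l)$. Every $s'\in L_{k,t}$ has $p(k|A_{s'})<p(k|B_l)$, so regularity forces $A_{s'}\not\subseteq B_l$. If $l=0$, this means that $L_{k,t}$ is empty. If $l\ge1$, it means that $A_{s'}$ contains one of $j_1,\ldots,j_l$, and hence that $L_{k,t}\subseteq E_{j_l}$. Either way $h(s|L_{k,t})\ge\eta_l$, and so $\Delta_k(t)\ge\delta_l+\cdots+\delta_b$. Using the smallest such $l$, if there is one, we obtain
\[
\Delta_k(t)\ge\sum_{l:\,k\in B_l}\delta_l\,\mathbf 1\{t<p(k|B_l)\}.
\]
Integrating over $t$ and summing over $k$ gives
\[
\sum_k\int_0^1\Delta_k(t)\,dt\ge\sum_{l=0}^q\delta_l\sum_{k\in B_l}p(k|B_l)=\sum_{l=0}^q\delta_l=h(s).\qedhere
\]
\end{proof}

Now take an $(r,\epsilon)$-code $J$ and let $h(T)=n^{-1}H(T^n|J)$. This polymatroid satisfies
\[
h(T)\le|T|,\qquad h(\bS)\ge|\bS|-r-\epsilon,\qquad\sum_kh(\bff_k|\bY_k)\le\epsilon .
\]
Let $T_0$ be the core, let $Z=\bS'\setminus T_0$, and let $h'=h(\cdot|Z)$. Applying Lemma~\ref{lem:delete} to the bits of $Z$ in their order of deletion gives $\Phi(p,h,\bS')\ge h(Z)+\Phi(p,h',T_0)$. The last term is unchanged when $p$ is replaced by $p'$. Lemma~\ref{lem:order} therefore yields
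\begin{equation}\label{eq:phi1}
\Phi(p,h,\bS')\ge h(Z)+h'(T_0)=h(\bS')\ge h(\bS)-\epsilon\ge|\bS|-r-2\epsilon .
\end{equation}
Here $h(\bS|\bS')\le\epsilon$ because $\bS'$ contains every $\bY_k$ and the sets $\bff_k$ cover $\bS$.

On the other hand, the $k$th integrand in $\Phi(p,h,\bS')$ is at most $|\bY_k\setminus L_{k,t}|+h(\bff_k|\bY_k)$. Hence
\begin{equation}\label{eq:phi2}
\Phi(p,h,\bS')\le\sum_k\sum_{s\in\bY_k}p(k|A_s)+\epsilon=|\bS|-R(p)+\epsilon,
\end{equation}
since $A_s$ is the disjoint union of $W_s$ and $K_s$. Comparing \eqref{eq:phi1} and \eqref{eq:phi2} gives $r\ge R(p)-3\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\section{Achievable Scheme for Index Coding}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every instance, the rate $\Rreg$ is attained with zero error by a binary linear code of finite block length.
\end{theorem}

The code is read off from the dual of the linear program \eqref{eq:Rp}, which has one variable $z_A$, of either sign, for each set $A$. A positive $z_A$ creates coded symbols intended for the decoders in $A$. A negative $z_A$ shortens the message in a way that affects only the decoders in $A$.

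\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By linear programming duality, there are rationals $z_A$, and rationals $y_{k,A,B}\ge0$ for $k\in A\subsetneq B$, such that $\sum_Az_A=\Rreg$ and
\[
z_A+\sum_{C:\,k\in C\subsetneq A}y_{k,C,A}-\sum_{B\supsetneq A}y_{k,A,B}\ge d(k,A)\qquad\text{for all }k\in A .
\]
Fix $k$. Let $\mathcal F$ be a family of sets containing $k$ such that $k\in C\subseteq A\in\mathcal F$ implies $C\in\mathcal F$. When we sum the inequalities over $A\in\mathcal F$, every $y$ that appears with a plus sign cancels. Thus
\begin{equation}\label{eq:hall}
\sum_{A\in\mathcal F}z_A\ge\sum_{A\in\mathcal F}d(k,A).
\end{equation}

Let $t$ be a common denominator of the $z_A$, and let $\mathbb F$ be a field of size $2^b>m$. With block length $tb$, each source bit $s$ supplies $t$ symbols of $\mathbb F$, which we label $A_s$. Let $x$ be the vector of all these symbols.

We build two matrices $M$ and $N$ with the same rows. For each $A$ with $z_A>0$, there are $tz_A$ rows labeled $A$. The columns of $M$ are indexed by the source symbols and carry their labels. For each $A$ with $z_A<0$, the matrix $N$ has $t|z_A|$ columns labeled $A$. In both matrices, an entry is a separate indeterminate if its row label is contained in its column label, and is zero otherwise.

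Let $Q_k$ be the following submatrix of $[M\ N]$. Its rows are those whose labels contain $k$. Its columns are the symbols that Decoder $k$ wants, together with the columns of $N$ whose labels contain $k$. Take any set of columns of $Q_k$, and let $\mathcal F$ consist of the sets that contain $k$ and are contained in the label of one of these columns. The number of rows of $Q_k$ in which at least one of these columns is nonzero is
\[
t\sum_{A\in\mathcal F}\max(z_A,0)\ \ge\ t\sum_{A\in\mathcal F}\big(d(k,A)+\max(-z_A,0)\big),
\]
by \eqref{eq:hall}. The right side is at least the number of chosen columns. By Hall's theorem, the columns of $Q_k$ can be matched to distinct rows along nonzero entries. So $Q_k$ has a minor that uses all of its columns and is a nonzero polynomial. The product of these $m$ minors has degree at most $m<|\mathbb F|$ in each indeterminate. We can therefore assign values in $\mathbb F$ so that every $Q_k$ has full column rank.

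In the rows whose labels contain $k$, every column whose label omits $k$ is zero. Hence $Nu=0$ implies that $u$ vanishes on the columns whose labels contain $k$. This holds for every $k$, so $N$ has full column rank.

The encoder sends the coset of $Mx$ modulo the column space of $N$. This takes $t\sum_Az_A$ symbols, so the rate is $\Rreg$. Decoder $k$ picks any vector $Mx+Nu$ in the coset and keeps the rows whose labels contain $k$. These rows involve only source symbols that it wants or knows. After subtracting the known ones, it has $Q_k$ applied to the vector formed by its wanted symbols and part of $u$. Since $Q_k$ has full column rank, it can solve for this vector.
\end{proof}

\begin{remark}
Forming coded symbols for groups of decoders and then compressing them is the idea behind partition multicast \cite{tehrani} and the local coloring schemes of Shanmugam \emph{et al.} \cite{shanmugam}. Those schemes compress disjoint groups of symbols separately. Here the columns of $N$ may have overlapping supports.
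\end{remark}

\section{Optimality Results for Index Coding}\label{sec:opt}

We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that every bit in the core has an audience of size two, and that the graph on $[m]$ whose edges are these audiences has no $K_{3,3}$ minor. Then $\Ropt=\Rreg$, and this rate is attained by a zero-error linear code.
\end{theorem}

The \emph{interference graph} is the bipartite graph that joins each bit of $\bS'$ to the decoders with which it interferes.

\begin{corollary}\label{cor:cases}
The conclusion of Theorem~\ref{thm:main} holds in each of the following cases.
\begin{enumerate}
\item There are at most four decoders.
\item There are five decoders, and no bit of $\bS'$ interferes with exactly two of them.
\item The number of decoders is arbitrary, and the interference graph is chordal bipartite, that is, it has no induced cycle of length six or more.
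\end{enumerate}
\end{corollary}

\begin{proof}
In cases 1) and 2), every audience in the core has size two by \eqref{eq:coresize}, and a graph on at most five vertices has no $K_{3,3}$ minor. For 3), we use the following theorem \cite{brouwer,anstee}: if the incidence graph of a hypergraph with at least one vertex is chordal bipartite, then the edges through some vertex form a chain under inclusion. Applied to the edges $T\setminus E_j$, $j\in[m]$, it shows that every nonempty $T\subseteq\bS'$ has a nested bit. So the core is empty.
\end{proof}

\begin{remark}
Case 3) contains the instances of \cite[Theorem 3]{unal}, since there each bit of $\bS'$ interferes with at most one decoder. It also covers every instance in which each bit interferes with a set of consecutively numbered decoders. The chordal bipartite graph of Yi \emph{et al.} \cite{yi} is a different one, as it also has edges to the decoders that want a message. For their class the DSM+ bound is tight. Example~\ref{ex:third} shows that for ours it need not be.
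\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the graph in the statement. By Theorems~\ref{thm:lower} and~\ref{thm:upper}, it suffices to show that every regular rule $p$ agrees with a random order rule on the edges of $\Gamma$.

We use the following min-max theorem. Orient a graph that has no $K_{3,3}$ minor, and give its arcs nonnegative integer weights $w$. Then the least weight of a set of arcs meeting every directed cycle equals the largest size of a multiset of directed cycles that uses each arc $a$ at most $w(a)$ times. This is due to Lucchesi and Younger \cite{ly} for planar graphs, which suffices for four decoders, and to Barahona, Fonlupt, and Mahjoub \cite{bfm} in general. Yu and Neely \cite{yu} applied the planar case to index coding.

Suppose that $p$ agrees with no random order rule on the edges of $\Gamma$. Then a linear functional with integer coefficients strictly separates the values of $p$ on these edges from those of the order rules. Since $p(k|\{k,l\})=1-p(l|\{k,l\})$ for every rule, we can orient the edges so that the coefficients $w(k,l)$ are nonnegative and
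\[
\sum_{(k,l)}w(k,l)\,p(k|\{k,l\})<\tau:=\min_\sigma\sum_{(k,l)}w(k,l)\,p_\sigma(k|\{k,l\}).
\]
If a set of arcs meets every directed cycle, then some order $\sigma$ puts $l$ before $k$ for every arc $(k,l)$ outside the set. Such a set therefore has weight at least $\tau$. By the min-max theorem, there are $\tau$ directed cycles that use each arc $a$ at most $w(a)$ times in total. For a directed cycle $C$ with vertex set $V$, regularity gives
\[
\sum_{(k,l)\in C}p(k|\{k,l\})\ge\sum_{k\in V}p(k|V)=1 .
\]
Summing over the $\tau$ cycles contradicts the strict inequality above.
\end{proof}

For four decoders the linear program can be solved in closed form. Let $c_{kl}=d(k,\{k,l\})$, and define
\begin{align*}
R_0&=\sum_kd(k,\{k\})+\sum_{k<l}\max(c_{kl},c_{lk}),\qquad\quad e_{kl}=\max(c_{lk}-c_{kl},0),\\
u_{ik}&=d(k,[4]\setminus\{i\})+\sum_{A\ni i,\ |A|\ge3}d(i,A)-\sum_{l\ne i}e_{il}\qquad(i\ne k).
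\end{align*}

\begin{theorem}\label{thm:four}
The optimal rate of every instance with four decoders is
\begin{equation}\label{eq:four}
\Ropt=R_0+\max_{k\in[4]}\ \max_{\emptyset\ne I\subseteq[4]\setminus\{k\}}\ \frac1{|I|}\Bigg(\sum_{i\in I}u_{ik}-\sum_{l\ne k:\ I\ne\{l\}}e_{kl}\Bigg).
\end{equation}
In particular, $2\Ropt$ or $3\Ropt$ is an integer.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:cases}, we must evaluate $\Rreg$. For a regular $p$, put
\[
\mu_k=p(k|[4]),\qquad P(i,k)=p(k|[4]\setminus\{i\})-\mu_k\ge0\qquad(i\ne k).
\]
Then $\sum_{k\ne i}P(i,k)=\mu_i$, so $P$ is a pmf on the twelve ordered pairs. Conversely, these equations turn any such pmf into a regular rule on the sets of size at least three.

On a pair $\{k,l\}$ with complement $\{i,j\}$, regularity says exactly that
\[
p(k|\{k,l\})\ge\lambda_{kl}:=\mu_k+\max\big(P(i,k),P(j,k)\big),
\]
and likewise with $k$ and $l$ exchanged. Both constraints can be met, because $\lambda_{kl}+\lambda_{lk}\le\mu_k+\mu_l+\mu_i+\mu_j=1$. The pair contributes
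\[
\max(c_{kl},c_{lk})-e_{kl}\,p(k|\{k,l\})-e_{lk}\,p(l|\{k,l\})
\]
to $R(p)$. At most one of $e_{kl}$ and $e_{lk}$ is nonzero, so for a given $P$ the largest contribution is $\max(c_{kl},c_{lk})-e_{kl}\lambda_{kl}-e_{lk}\lambda_{lk}$. Adding the contributions of all sets and substituting $\mu_i=\sum_kP(i,k)$ gives
\[
\Rreg=R_0+\max_P\sum_k\Psi_k\big(P(\cdot,k)\big),\qquad
\Psi_k(v)=\sum_{i\ne k}u_{ik}v_i-\sum_{l\ne k}e_{kl}\max_{i\notin\{k,l\}}v_i .
\]
Let $I_{k,t}=\{i:P(i,k)>t\}$. Then
\[
\Psi_k\big(P(\cdot,k)\big)=\int_0^1\Psi_k(\mathbf 1_{I_{k,t}})\,dt,\qquad\sum_k\int_0^1|I_{k,t}|\,dt=1 .
\]
So the objective is a weighted average of the numbers $\Psi_k(\mathbf 1_I)/|I|$, which are the terms of the maximum in \eqref{eq:four}. Each of them is attained by taking $P$ uniform on $I\times\{k\}$.
\end{proof}

We illustrate the formula with two examples.

\begin{example}
The thirteen-bit instance used to illustrate S-CAPM in \cite{unal} has $c_{21}=c_{31}=c_{42}=c_{43}=2$, $c_{14}=1$, and $d(\cdot,[4])=(2,4,4,2)$. Here $R_0=9$, and the maximum in \eqref{eq:four} is $3/2$, attained at $k=4$ and $I=\{2,3\}$. This agrees with the rate $10.5$ found there.
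\end{example}

\begin{example}\label{ex:third}
Decoder 4 alone knows three bits $x_1,x_2,w$. Decoder 1 wants $x_1$ and $w$, Decoder 2 wants $x_2$ and $w$, and Decoder 3 wants $w$. Decoder 4 wants $y_1,y_2,y_3$, where $y_i$ is known to the decoders in $\{1,2,3\}\setminus\{i\}$. Then $R_0=2$, and the only nonzero $e_{kl}$ are $e_{41}=e_{42}=1$. Also $u_{i4}=2$, and $u_{ik}=1$ for $k\ne4$. The maximum occurs at $k=4$ and $I=\{1,2,3\}$, giving $\Ropt=10/3$. The interference graph is a forest, yet the DSM+ bound, being an integer, is not tight.
\end{example}

\section{Five or More Decoders}\label{sec:more}

We first show that neither case 1) nor case 2) of Corollary~\ref{cor:cases} extends to all five-decoder instances.

\begin{proposition}\label{prop:five}
There is an instance with five decoders and six bits for which $\Ropt=3$ and $\Rreg\ge10/3$.
\end{proposition}

\begin{proof}
Indices in $\{1,2,3,4\}$ are taken cyclically. For each such $i$, the bit $x_i$ is wanted by Decoder $i$ and known to Decoders $i+1$ and 5. Decoder 5 wants $y$, which is known to Decoders 1 and 3, and $y'$, which is known to Decoders 2 and 4. The four sums
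\[
x_4\oplus x_1\oplus y,\qquad x_1\oplus x_2\oplus y',\qquad x_2\oplus x_3\oplus y,\qquad x_3\oplus x_4\oplus y'
\]
satisfy every decoder. They add up to zero, so it is enough to send three of them. The order $(1,2,3,4,5)$ has $R(p_\sigma)\ge3$, because each of $x_1,x_2,x_3$ is wanted by the first member of its audience. Hence $\Ropt=3$.

Define a rule $p$ as follows. On $\{i,i+1\}$ and on $\{i,5\}$, it picks $i$ with probability $2/3$. On a set $A$ that contains 5 and some pair $\{i,i+1\}$, it never picks 5 and acts as it does on $A\setminus\{5\}$. On all other sets it is uniform.

Decoder 5 is picked with probability $1/3$ from pairs, at most $1/3$ from triples, and $0$ from larger sets. Decoder $i\le4$ is picked with probability $1/4$ from $[5]$, and with probability $1/4$ or $1/3$ from sets of size four. It is picked with probability $1/3$ from every triple containing it except $\{i,i+1,5\}$, where the probability is $2/3$. From pairs it is picked with probability at least $1/3$, and with probability $2/3$ from $\{i,i+1\}$ and $\{i,5\}$. Thus $p$ is regular, and $R(p)=4\cdot\frac23+2\cdot\frac13=\frac{10}3$.
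\end{proof}

Regular rules nevertheless describe the optimal rate for every $m$. Let $\mathcal P_m$ be the set of regular rules $p$ on $[m]$ such that $R(p)\le\Ropt$ for all instances with $m$ decoders. This set is compact and convex, and it contains the random order rules.

\begin{theorem}\label{thm:structure}
Every instance with $m$ decoders satisfies $\Ropt=\max_{p\in\mathcal P_m}R(p)$. The set $\mathcal P_m$ contains all regular rules if and only if $m\le4$.
\end{theorem}

\begin{proof}
We use two lemmas, which are proved in the Appendix.

\begin{lemma}\label{lem:split}
Replace each bit $s$ by independent bits $(s,k)$, $k\in W_s$, where $(s,k)$ is wanted by Decoder $k$ alone and known to $A_s\setminus\{k\}$. Then $\Ropt$ does not change.
\end{lemma}

\begin{lemma}\label{lem:unknown}
Adding a bit that some decoder wants and no decoder knows increases $\Ropt$ by exactly one.
\end{lemma}

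By Lemma~\ref{lem:split}, the optimal rate is a function $\rho(d)$ of the integer vector $d=(d(k,A))$. Fixing the values of unused bits, concatenating codes, and regrouping blocks show, respectively, that $\rho$ is nondecreasing, that it is subadditive, and that $\rho(td)=t\rho(d)$ for positive integers $t$. Also $\rho(d)\le\|d\|_1$. Hence $\rho$ is Lipschitz, and it extends to a continuous, nondecreasing, convex, positively homogeneous function on the nonnegative orthant.

Let $\mathbf e_{k,A}$ be the coordinate vectors. For $k\in A\subseteq B$ and $\tau\ge0$,
\[
\rho(d+\tau\mathbf e_{k,B})\le\rho(d+\tau\mathbf e_{k,A}),\qquad
\rho\Big(d+\tau\sum_{j\in A}\mathbf e_{j,A}\Big)=\rho(d)+\tau .
\]
For integer arguments, the first relation holds because extra side information cannot hurt. The second follows from Lemmas~\ref{lem:split} and~\ref{lem:unknown}, applied to bits wanted by all of $A$ and known to no one. Both extend to real arguments by homogeneity and continuity.

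Let $d$ be an interior point at which $\rho$ is differentiable. By monotonicity and the two relations, the gradient at $d$ is a regular rule $p$. By convexity and homogeneity, $\langle p,d\rangle=\rho(d)$ and $\langle p,d'\rangle\le\rho(d')$ for all $d'$. Thus $p\in\mathcal P_m$, and $\rho(d)$ is the maximum of $\langle\cdot,d\rangle$ over $\mathcal P_m$. Points of differentiability are dense, so by continuity this holds for every $d$.

The second assertion follows from Corollary~\ref{cor:cases} and Proposition~\ref{prop:five}. For $m>5$, add idle decoders to the instance of that proposition. Extend its rule by choosing from $A\cap[5]$ when this set is nonempty, and uniformly from $A$ otherwise.
\end{proof}

\begin{remark}
Lemma~\ref{lem:split} reduces groupcast to unicast index coding while preserving the decoders and the optimal rate over all codes. Maleki \emph{et al.} \cite{maleki} gave a different reduction, which adds auxiliary messages and is an equivalence for linear codes.
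\end{remark}

Finally, we return to the hypothesis of \cite[Theorem 3]{unal} on the number of decoders that lack a bit.

\begin{proposition}\label{prop:three}
From any instance $\mathcal I$ and integer $r\ge1$ one can construct an instance $\mathcal I^*$, of size polynomial in $r$ and the size of $\mathcal I$, in which every bit is missing at no more than three decoders and
\[
\Ropt(\mathcal I)\le r\iff\Ropt(\mathcal I^*)\le r .
\]
\end{proposition}

Rational thresholds reduce to integer ones by replicating the bits. So solving the instances in which bits are missing at three decoders would solve index coding in general. The construction uses filler bits to force alignment, as in \cite{maleki}.

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Keep the $m$ original decoders. For each bit $s$ of $\mathcal I$, add a decoder $\langle s\rangle$ that wants $r-1$ new filler bits, which all other decoders know. Replace $s$ by a set $C_s$ of independent copies $(s,k)$, one for each $k\in[m]\setminus K_s$. If $k\in W_s$, the copy $(s,k)$ is wanted by Decoder $k$. Otherwise it is wanted by a new decoder $\langle s,k\rangle$. It is known to every decoder except $k$, $\langle s\rangle$, and $\langle s,k\rangle$ if the latter exists.

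Suppose that $\Ropt(\mathcal I)\le r$. Take a code for $\mathcal I$ with small error probability and messages in $\{0,1\}^\ell$, where $\ell=\lceil n(r+\epsilon)\rceil$. Apply it to the strings $x_s$, where $x_s$ is the mod-2 sum of the copies in $C_s$, and call the result $J$. Send $J\oplus\bigoplus_s\phi_s(w_s)$, where $w_s$ is the block of fillers of $\langle s\rangle$ and the $\phi_s$ are independent uniformly random maps into $\{0,1\}^\ell$.

Every decoder other than the $\langle s\rangle$ can recover $J$. An original decoder then finds $x_s$ for each $s$ it wants and subtracts the other copies. Decoder $\langle s,k\rangle$ knows $x_{s'}$ for all $s'\ne s$, so it can imitate a decoder that wants $s$ and then do the same. Decoder $\langle s\rangle$ obtains $J\oplus\phi_s(w_s)$ and knows a list of at most $2^n$ possible values of $J$. The probability that some wrong $w_s$ is consistent with this list is at most $2^{n(r-1)}2^{n-\ell}\le2^{-n\epsilon}$. Fixing good maps $\phi_s$ shows that $\Ropt(\mathcal I^*)\le r$.

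Conversely, let $J$ be an $(r,\epsilon)$-code for $\mathcal I^*$. For a set $B$ of bits of $\mathcal I^*$ with complement $\bar B$, put
\[
g(B)=n^{-1}H(J|\bar B^n)=n^{-1}H(J,\bar B^n)-|\bar B| .
\]
This is a polymatroid bounded by $r+\epsilon$. For disjoint $B$ and $D$,
\begin{equation}\label{eq:g}
g(D|B)=|D|-n^{-1}H\big(D^n\,\big|\,J,(\overline{B\cup D})^n\big).
\end{equation}
Every copy $c$ is wanted by some decoder, so $g(c)\ge1-\epsilon$. Decoder $\langle s\rangle$ gives $g(C_s)\le(r+\epsilon)-(r-1-\epsilon)=1+2\epsilon$. Thus $g(C_s|c)\le3\epsilon$ for each $c\in C_s$. It follows that if we select one copy of each bit in a set $T\subseteq\bS$, the value of $g$ lies between $g(\bigcup_{s\in T}C_s)-3\epsilon|\bS|$ and $g(\bigcup_{s\in T}C_s)$, whichever copies we select.

For an original Decoder $k$, let $D$ be the copies it wants and $B$ the copies that interfere with it. Then $g(D|B)\ge|D|-\epsilon$. Fix one representative in each $C_s$, identify it with $s$, and let $Z$ be the set of all other bits of $\mathcal I^*$. Replacing the members of $D$ and $B$ by their representatives lowers $g(D|B)$ by at most $6\epsilon|\bS|$. By \eqref{eq:g},
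\[
\sum_{k=1}^mH(\bff_k^n|J,\bY_k^n,Z^n)\le n\epsilon',\qquad\epsilon'=m(1+6|\bS|)\epsilon,
\]
where $\bff_k$ and $\bY_k$ refer to $\mathcal I$. Since $Z^n$ is independent of the representatives, some fixed value of $Z^n$ turns $J$ into an $(r,\epsilon')$-code for $\mathcal I$. Hence $\Ropt(\mathcal I)\le r$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
A code for the original instance can be applied to the mod-2 sums of the bits $(s,k)$, $k\in W_s$. A decoder in $K_s$ knows this sum, and a decoder in $W_s$ recovers its own bit from it. So splitting does not increase the rate.

Conversely, take a code for the split instance with block length $n$ and error probability $\epsilon$. Let $x_s\in\{0,1\}^{n'}$ be the source blocks of the original instance, where $n'=\lfloor(1-\delta)n\rfloor$. Choose independent uniformly random maps $\pi_{s,k}:\{0,1\}^{n'}\to\{0,1\}^n$, and encode the strings $\pi_{s,k}(x_s)$, which are independent and uniform.

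Decoder $k$ tests every candidate $(x'_s)_{s\in\bff_k}$. From the candidate and its own side information, it computes the side information that it would have in the split instance. It runs the decoder of the split instance, and accepts the candidate if the output is $(\pi_{s,k}(x'_s))_{s\in\bff_k}$. With probability at least $1-\epsilon$, every decoder accepts the true candidate.

Consider a candidate that is wrong exactly on a nonempty set $T\subseteq\bff_k$. The strings $\pi_{s,k}(x'_s)$, $s\in T$, are uniform and independent of the message and of the computed side information. So this candidate is accepted with probability at most $2^{-n|T|}$. There are at most $2^{n'|T|}$ such candidates for each $T$. The overall error probability is therefore at most $\epsilon+m2^{|\bS|}2^{-\delta n}$, and some fixed choice of the maps does as well. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

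\begin{proof}[Proof of Lemma~\ref{lem:unknown}]
Statements of this type appear in \cite{tahmasbi}, and the covering argument below is that of \cite{alon}. Sending the new bit uncoded costs one bit.

Conversely, take a code of rate $r$ for the enlarged instance with error probability at most $1/2$. Some message is shared by at least $2^{n(|\bS|+1-r)-1}$ source values that every decoder decodes correctly. On these values the new block is a function of $\bS^n$, because it is decoded from side information contained in $\bS^n$. Deleting it therefore leaves a set $C\subseteq\{0,1\}^{n|\bS|}$ of the same size. On $C$, and on every translate of $C$, each $\bff_k^n$ is determined by $\bY_k^n$.

Put $V=2^{n|\bS|}$. Among $L$ independent uniformly random translates of $C$, the expected number of uncovered points is at most $Ve^{-L|C|/V}$. So $\lfloor(V/|C|)\ln V\rfloor+1$ translates suffice to cover the space. Sending the index of a translate that contains $\bS^n$ gives a code for the original instance with rate at most $r-1+O(n^{-1}\log n)$.
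\end{proof}

\end{document}
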